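# Near-ideal quantum pulse gates in a single pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum information processing with photon temporal modes relies on the quantum pulse gate, a frequency converter that extracts one mode from a beam. Time ordering is generally held to limit the selectivity of a single traveling-wave stage to 0.83–0.87, so that better gates need interferometric cascades or cavities. We show that one pass suffices. A uniform waveguide with a hyperbolic-secant pump and a small, prescribed pump–signal walk-off reaches a selectivity arbitrarily close to one. A waveguide with two idlers, one faster and one slower than the pump, does the same for an arbitrary target mode and also leaves the other modes undistorted. For both designs we prove explicit error bounds at finite length, to all orders in the coupling. We apply them to purification, mode sorting and arbitrary qudit gates.

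## I. Introduction

A photon in a single-mode fiber can carry a high-dimensional quantum state in the shape of its wave packet. Brecht, Reddy, Silberhorn and Raymer built a framework for quantum information science (QIS) on such temporal modes (TMs) [1]. Its measurements and logic operations all use one component, the quantum pulse gate (QPG) [2]. An ideal QPG converts one chosen TM to a new frequency and transmits every orthogonal TM unchanged.

Real QPGs discriminate well only at low efficiency. At high efficiency, time ordering deforms the selected mode during propagation, and other modes are converted too [3,4]. The resulting ceiling on the single-stage selectivity is quoted as 0.83 in Ref. [5], as 0.85 in Ref. [1], and as 0.87 in a 2026 roadmap [6]. The established remedies are cascades of phase-stabilized stages and resonators.

Here we remove this ceiling with two single-pass designs. Let $S$ be the selectivity and $\zeta$ the idler walk-off in units of the pump duration. The *soliton gate* uses an ordinary, uniformly poled waveguide, selects a sech-shaped mode, and attains $1-S=O(\zeta^{-1}\ln\zeta)$. The *balanced gate* needs two idlers, is programmable through the pump shape, and attains $1-S=O(\zeta^{-2}\ln^2\zeta)$. One balanced stage has a proven $S\ge0.988$ at the walk-off for which the gate used in Ref. [1] reaches $0.9846$ with two stages.

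We first fix the model and review earlier work. We then find all single-mode operating points of a long uniform converter and prove finite-length bounds for the two designs that emerge. Applications and practical limitations follow. All results are analytical, and the numbers given for the new gates are evaluations of the proven bounds.

## II. Fundamental concepts

### A. Pulsed frequency conversion

We use the standard model of a lossless waveguide with an undepleted pump and no group-velocity dispersion [4], and we allow several idlers. In the frame of the pump, the signal $a(z,t)$ and the idlers $c_k(z,t)$ obey

$$
(\partial_z+\delta\,\partial_t)\,a=-\phi(t)\sum_k g_k(z)\,c_k,\qquad
(\partial_z+\beta_k\partial_t)\,c_k=g_k(z)\,\phi^*(t)\,a. \tag{1}
$$

Here $\delta$ and $\beta_k$ are inverse group velocities relative to the pump. The real couplings $g_k$ vanish outside $0\le z\le L$. The bounded function $\phi$, with $\|\phi\|=1$, is the conjugate pump envelope for sum-frequency generation (SFG) and the pump envelope for difference-frequency generation (DFG). Norms of functions are $L^2$ norms.

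We abbreviate Eq. (1) as $\partial_z\Psi=K(z)\Psi$. Since $K$ is anti-Hermitian, the propagator $U(z,z')$ is unitary. We write $U=U(L,0)$. For a signal input $a$ with empty idlers, $Ta$ and $Ca$ denote the transmitted and converted parts of $Ua$.

### B. Selectivity

Let $\eta_0\ge\eta_1\ge\dots$ be the eigenvalues of $C^\dagger C$, that is, the conversion efficiencies of the Schmidt modes. The selectivity is [1,4]

$$
S=\eta_0^2\Big/\sum_j\eta_j .
$$

For a normalized mode $\psi$ and an orthonormal basis $\{a_n\}$ of its orthogonal complement, define the leakage $\ell=\sum_n\|Ca_n\|^2$. Then $\sum_j\eta_j=\|C\psi\|^2+\ell\le\eta_0+\ell$, so

$$
\sum_{j\ge1}\eta_j\le\ell,\qquad S\ge\frac{\eta_0^2}{\eta_0+\ell}\ge\eta_0-\ell. \tag{2}
$$

The efficiency of any normalized input is a lower bound on $\eta_0$.

### C. Trial fields

Suppose that a trial field $\tilde\Psi$ satisfies Eq. (1) up to a residual $R=\partial_z\tilde\Psi-K\tilde\Psi$. Duhamel's formula gives $\tilde\Psi(L)-U\tilde\Psi(0)=\int_0^LU(L,z)R(z)\,dz$. For a family of trial fields, unitarity and Minkowski's inequality then give

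$$
\Big(\sum_n\|\tilde\Psi_n(L)-U\tilde\Psi_n(0)\|^2\Big)^{1/2}\le\int_0^L\Big(\sum_n\|R_n(z)\|^2\Big)^{1/2}dz. \tag{3}
$$

This estimate holds at any pump strength.

## III. State of the art

The conventional QPG has one idler and a signal matched in group velocity to the pump, $\delta=0$ [2]. Christ *et al.* showed that time ordering makes it multimode at high efficiency, and asked whether this can be avoided [3]. Reddy *et al.* surveyed the group-velocity regimes numerically, found $\delta=0$ to be the best of those examined, and obtained $S\approx0.83$ there [4,5]. The issue is now of experimental concern. A recent thin-film lithium niobate QPG reaches 89.6% efficiency and shows clear time-ordering effects, while its mode discrimination was measured at low gain [7].

Temporal-mode interferometry divides the conversion between coherent stages [8,9]. Two stages give $S=0.9805$, or $0.9846$ if the walk-off is reversed in the second stage. With $N$ stages, the time-ordering corrections decrease as powers of $1/N$ [10]. Cavity gates can also approach $S=1$, for signals narrower than the free spectral range [11,12]. Multi-output QPGs use several idlers, all slower than the pump, to address several modes in parallel [13].

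Our designs draw on two known ideas. The balanced gate lets opposite walk-offs act simultaneously, whereas Ref. [8] applies them in sequence. The resulting cancellation parallels that between left- and right-moving channels in chiral spin networks [14]. The soliton gate rests on the transparency of the $2\pi$ sech pulse [15], which also underlies three-wave solitons [16]. To our knowledge, the two single-pass gates, their classification and their error bounds are new.

## IV. Removing the single-pass limit

We begin with a limiting equation that identifies the designs. The bounds in the two subsequent subsections are derived from the full Eq. (1) and do not depend on this limit.

### A. Conditions for single-mode operation

Take constant couplings, and let each idler cross the pump before the signal changes appreciably. Dropping $\partial_zc_k$ and integrating the idler equations gives

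$$
\partial_za=-Ga,\qquad G=\delta\,\partial_t+\gamma_+V+\gamma_-V^\dagger,\qquad (Va)(t)=\phi(t)\int_{-\infty}^t\phi^*a\,dt'. \tag{4}
$$

Here $\gamma_+$ and $\gamma_-$ are the sums of $g_k^2/|\beta_k|$ over the slower and the faster idlers, and $\gamma=\gamma_++\gamma_->0$.

Because $V+V^\dagger=|\phi\rangle\langle\phi|$, the signal loses probability at the rate $\gamma|\langle\phi|a\rangle|^2$. Only one mode is converted at each position. The anti-Hermitian part of $G$, however, rotates other modes into it. This rotation is the time-ordering effect.

Integrating the loss rate gives

$$
C^\dagger C=\gamma\int_0^Le^{-zG^\dagger}|\phi\rangle\langle\phi|e^{-zG}\,dz .
$$

This operator has rank one if and only if all the vectors $e^{-zG^\dagger}\phi$ are parallel, that is, if $\phi$ is an eigenvector of $G^\dagger$. The eigenvalue must have real part $\gamma/2$, and we call its imaginary part $\Omega$. With $F(t)=\int_{-\infty}^t|\phi|^2dt'$, the condition reads

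$$
\delta\,\phi'=\big[(\gamma_+-\gamma_-)(\tfrac12-F)-i\Omega\big]\phi. \tag{5}
$$

If $\delta=0$, Eq. (5) requires $\gamma_+=\gamma_-$, and it then holds for every $\phi$.

If $\delta\ne0$, we multiply by $2\phi^*$ and take the real part to get $\delta F''=(\gamma_+-\gamma_-)(1-2F)F'$. Integration from $-\infty$ gives the logistic equation $\delta F'=(\gamma_+-\gamma_-)F(1-F)$. Equation (5) also makes the phase of $\phi$ linear in $t$.

Up to a constant phase and shifts in time and frequency, Eq. (4) is therefore single-mode in exactly two cases:

$$
\begin{aligned}
&\text{(i)}\quad \phi(t)=\frac{\operatorname{sech}(t/\tau)}{\sqrt{2\tau}},\qquad \delta=\tfrac12(\gamma_+-\gamma_-)\tau\ne0;\\
&\text{(ii)}\quad \phi\ \text{arbitrary},\qquad\delta=0,\qquad\gamma_+=\gamma_-.
\end{aligned} \tag{6}
$$

In both cases $S=\eta_0=1-e^{-\gamma L}$. The conventional choice $\delta=\gamma_-=0$ belongs to neither.

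### B. The soliton gate

In case (i), the drift of the signal through the pump offsets the deformation caused by conversion. Take one idler, a uniform waveguide, the sech pump of Eq. (6), and

$$
g^2=\frac{2\beta\delta}{\tau},\qquad 0<\epsilon\equiv\frac{\delta}{\beta}<\frac12,\qquad\beta>0 .
$$

Set $Z=\beta L/\tau$, $m=1/(1-\epsilon)$ and $\mu=m\epsilon$. We prove that, for every length,

$$
\boxed{\,S\ge1-\big(e^{-\mu Z}+2\epsilon\big)^2-4\epsilon\,m^{3/2}.\,} \tag{7}
$$

We measure $t$ in units of $\tau$ and $z$ in units of $\tau/\beta$. For $0\le z\le Z$, Eq. (1) becomes

$$
(\partial_z+\epsilon\partial_t)a=-\sqrt\epsilon\,\operatorname{sech}(t)\,c,\qquad(\partial_z+\partial_t)c=\sqrt\epsilon\,\operatorname{sech}(t)\,a. \tag{8}
$$

*Leakage.* Substitution, using $m(1-\epsilon)=1$, shows that

$$
a=w'(t-\epsilon z)-m\tanh(t)\,w(t-\epsilon z),\qquad c=m\sqrt\epsilon\,\operatorname{sech}(t)\,w(t-\epsilon z) \tag{9}
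$$

solves Eq. (8) exactly for every smooth $w$. By density, it is a solution whenever $w,w'\in L^2$. In these solutions the idler stays attached to the pump.

The signal input in Eq. (9) is $Bw$, where $B=\partial_t-m\tanh t$. Integration by parts gives

$$
\|Bw\|^2=\|w'\|^2+\int(m^2\tanh^2t+m\operatorname{sech}^2t)|w|^2dt\ \ge\ \|w'\|^2+m\|w\|^2 .
$$

Thus $B$ is bounded below and has closed range. This range is the orthogonal complement of $\ker B^\dagger$, which is spanned by $\operatorname{sech}^mt$.

Choose an orthonormal basis $a_n=Bw_n$ of that complement. The inequality $|w(t)|^2\le\|w\|\|w'\|$ implies $\|Bw\|^2\ge2\sqrt m\,|w(t)|^2$. Hence the functional $Bw\mapsto w(t)$ has squared norm at most $1/(2\sqrt m)$, which means

$$
\sum_n|w_n(t)|^2\le\frac1{2\sqrt m}\quad\text{for all }t .
$$

Since $\int\operatorname{sech}^2t\,dt=2$, the idlers in Eq. (9) obey $\sum_n\|c_n(z)\|^2\le\epsilon m^{3/2}$ at every $z$.

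The physical input has an empty idler, so it differs from Eq. (9) at $z=0$ only by $c_n(0)$. Unitarity gives $\|Ca_n\|\le\|c_n(Z)\|+\|c_n(0)\|$. Therefore

$$
\ell\le4\epsilon\,m^{3/2}, \tag{10}
$$

independently of the length.

*Efficiency.* Consider the trial field

$$
\tilde a=e^{\mu(t-z)}\operatorname{sech}t,\qquad\tilde c=\sqrt\epsilon\,e^{\mu(t-z)}\,[\tanh t-\tanh(t-z)] .
$$

It is square integrable because $\mu<1$. Its idler vanishes at $z=0$, and it satisfies the idler equation exactly. Using $\mu(1-\epsilon)=\epsilon$ and $1+\tanh s=e^s\operatorname{sech}s$, we find the residual of the signal equation:

$$
R=-\epsilon\,[1+\tanh(t-z)]\,\tilde a(z,t)=-\epsilon\,e^{-z}(1+\tanh t)\,\tilde a(0,t-z).
$$

Hence $\int_0^Z\|R\|dz\le2\epsilon\|\tilde a(0)\|$. Equation (3) gives $\|T\tilde a(0)\|\le(e^{-\mu Z}+2\epsilon)\|\tilde a(0)\|$, so $\eta_0\ge1-(e^{-\mu Z}+2\epsilon)^2$. Together with Eqs. (2) and (10), this proves Eq. (7).

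Both modes used in the proof, $\operatorname{sech}^mt$ and $e^{\mu t}\operatorname{sech}t$, agree with the pump shape up to $O(\epsilon)$. The choice $\epsilon=\ln Z/(2Z)$ gives $1-S=O(Z^{-1}\ln Z)$. Some values of the bound are:

| $Z$ | $\epsilon$ | guaranteed $S$ |
|---|---|---|
| 100 | 0.018 | 0.887 |
| 300 | 0.008 | 0.956 |
| 1000 | 0.003 | 0.984 |

The quoted ceiling is therefore not a general limit, even for a uniform waveguide with one idler and an unchirped pump.

### C. The balanced gate

For case (ii), take $\delta=0$ and two idlers with $\beta_+>0>\beta_-$. Write $b_\pm=|\beta_\pm|$ and $b=\min(b_+,b_-)$. The two walk-offs need not be equal. We choose

$$
g_\pm(z)=\sqrt{b_\pm/2}\;h(z),
$$

where $h$ is real, continuous, zero outside $[0,L]$, and has $h'\in L^2$. Such profiles can be written into the poling pattern [17].

The target $\phi$ is arbitrary, apart from having a finite rms duration $\sigma$. We place the origin of time at the mean of $|\phi|^2$ and define

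$$
\Gamma=\|h\|^2,\qquad\nu=\frac{\sigma\|h'\|}{b},\qquad A(z)=\exp\Big(-\frac12\int_0^zh^2dz'\Big),\qquad f=hA .
$$

We write $c_\pm=u_\pm/\sqrt{2b_\pm}$ and label each idler slice by $x=z-t/\beta_\pm$, the position at which it crosses the pump center. The squared idler norm is then $\frac12\sum_\pm\int|u_\pm|^2dx$. Let $|f\rangle$ be the idler state with $u_+=u_-=f(x)$. It is a single mode shared between the two idlers, and it does not depend on the shape of $\phi$.

For an orthonormal basis $\{a_n\}$ of the modes orthogonal to $\phi$, we prove

$$
\Big(\sum_n\|Ua_n-a_n\|^2\Big)^{1/2}\le\Delta_0\equiv\nu\Big(1+\frac{\sqrt\Gamma}2\Big), \tag{11}
$$

$$
\|T\phi\|\le\Delta_1\equiv e^{-\Gamma/2}+\nu\sqrt{\frac\Gamma2},\qquad\big\|U\phi-|f\rangle\big\|\le\Delta_1+\nu. \tag{12}
$$

Equation (11) bounds the conversion and the distortion of all other modes together. With Eq. (2), these inequalities give

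$$
\boxed{\,S\ge1-\Delta_0^2-\Delta_1^2.\,} \tag{13}
$$

*Elimination of the idlers.* Equation (1) now reads

$$
\partial_za=-\tfrac12h\phi\,(u_++u_-),\qquad(\partial_z+\beta_\pm\partial_t)u_\pm=b_\pm h\,\phi^*a .
$$

Given a trial signal $a$, we solve the idler equations exactly along their characteristics, with empty input. The slow idler collects contributions from $t'<t$ and the fast idler from $t'>t$. Their sum covers the whole pulse:

$$
(u_++u_-)(z,t)=\int h(z-y)\,\phi^*(t')\,a(z-y,t')\,dt'. \tag{14}
$$

Here $y=(t-t')/b_+$ for $t'<t$ and $y=(t'-t)/b_-$ for $t'>t$. As a function of $t'$, the lag $y$ has Lipschitz constant $1/b$, and $y\le|t-t'|/b$. The output idlers are

$$
u_\pm(x)=\int h(x+t'/\beta_\pm)\,\phi^*(t')\,a(x+t'/\beta_\pm,t')\,dt'. \tag{15}
$$

The only residual is $R=\partial_za+\frac12h\phi(u_++u_-)$.

Below, $\mathbb E$ and $\operatorname{Var}$ refer to independent times drawn from the density $|\phi|^2$. We use the translation estimate

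$$
\int|q(z+s)-q(z+s')|^2dz\le(s-s')^2\|q'\|^2, \tag{16}
$$

which follows from Plancherel's theorem.

*Orthogonal modes.* Take the constant trial signals $a(z,t)=a_n(t)$. For a bounded real function $q$, Parseval's identity gives

$$
\sum_n\Big|\int q\,\phi^*a_n\,dt'\Big|^2=\operatorname{Var}q=\tfrac12\,\mathbb E\,|q(t')-q(t'')|^2. \tag{17}
$$

Applied to Eq. (14), this yields

$$
\sum_n\|R_n(z)\|^2=\tfrac14h(z)^2\,v(z),\qquad v(z)=\mathbb E_t\operatorname{Var}_{t'}h(z-y).
$$

By Eq. (16) and the Lipschitz property of $y$,

$$
\int v\,dz\le\frac{\|h'\|^2}{2b^2}\,\mathbb E\,(t'-t'')^2=\nu^2 .
$$

The Cauchy–Schwarz inequality then bounds the right side of Eq. (3) by $\nu\sqrt\Gamma/2$. By Eqs. (15)–(17), the trial idlers at the output have total squared norm

$$
\tfrac12\sum_\pm\int\operatorname{Var}_{t'}h(x+t'/\beta_\pm)\,dx\le\nu^2 .
$$

The triangle inequality gives Eq. (11).

*Target mode.* Since $f'=(h'-h^3/2)A$, we have the identity $f'^2=h'^2A^2-\frac14(h^4A^2)'$. The last term integrates to zero, so $\|f'\|\le\|h'\|$.

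Take the trial signal $a=A(z)\phi(t)$. Because $A'=-hf/2$, its residual is

$$
R=\tfrac12h(z)\,\phi(t)\;\mathbb E_{t'}[f(z-y)-f(z)] .
$$

Equation (16) and $\mathbb E\,y^2\le2\sigma^2/b^2$ give $\int\mathbb E|f(z-y)-f(z)|^2dz\le2\nu^2$. By Cauchy–Schwarz, $\int\|R\|dz\le\nu\sqrt{\Gamma/2}$.

The trial signal ends as $e^{-\Gamma/2}\phi$, so Eq. (3) proves the first part of Eq. (12). The trial idlers end as $\mathbb E_{t'}f(x+t'/\beta_\pm)$, which by Eq. (16) lie within $\nu$ of $f$. This proves the second part.

*Performance.* For $h=\sqrt{2\Gamma/L}\,\sin(\pi z/L)$ we have $\nu=\pi\sqrt\Gamma/\zeta$, where $\zeta=bL/\sigma$. The choice $\Gamma=2\ln\zeta$ gives $1-S=O(\zeta^{-2}\ln^2\zeta)$, uniformly over target modes of a given duration.

The two-stage value $0.9846$ was computed for uniform poling and a walk-off of 200 Gaussian pump widths per stage [8]. With the width convention of Ref. [4], this is $\zeta=200\sqrt2\approx283$. For one balanced stage with that walk-off and $\Gamma=7$, we get $\Delta_0<0.0683$ and $\Delta_1<0.0852$, so $S\ge0.988$. At the combined length of the two stages, $\Gamma=8.5$ gives $S\ge0.996$.

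## V. QIS applications

We now use the bounds in three tasks from Ref. [1]. The first works with either gate. The other two use the balanced gate, because they require undistorted transmission.

### A. TM purification

Send one photon of a pure pair state through the gate and detect the converted light. The partner is left in the unnormalized state $\sum_j\eta_j|B_j\rangle\langle B_j|$, where $|B_j\rangle$ is the projection of the pair state onto the $j$th Schmidt mode of the gate. Let $p=\langle B_0|B_0\rangle$, and let $\lambda$ be the largest Schmidt weight of the source, so that $\langle B_j|B_j\rangle\le\lambda$.

By Eq. (2), heralding succeeds with probability at least $\eta_0p$. The fidelity with the normalized state $|B_0\rangle$ is at least $\eta_0p/(\eta_0p+\lambda\ell)$. Since $\eta_0\to1$ and $\ell\to0$ together, a single stage no longer trades heralding efficiency against purity.

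### B. Mode sorting

Place $d$ balanced gates in series, programmed for orthonormal modes $\phi_0,\dots,\phi_{d-1}$ of duration at most $\sigma$. Detect the idlers after each gate. A photon in $\phi_j$ is changed by at most $\Delta_0$ in norm at each of the first $j$ gates. The next gate fails to convert $\phi_j$ with amplitude at most $\Delta_1$. The probability of a wrong or missing outcome is therefore

$$
P_{\rm err}\le(j\Delta_0+\Delta_1)^2 .
$$

This receiver needs no phase stability between waveguides.

### C. Arbitrary qudit gates

The balanced gate also runs in reverse. Equation (1) is invariant under $z\to L-z$, $t\to-t$, $c_k\to-c_k$, if $\phi$ and $h$ are reflected as well. For $h(z)=h(L-z)$, Eq. (12) therefore shows that the idler input with profile $f(L-x)$ is mapped to $-\phi$ with error at most $\Delta_1+\nu$.

Take two passes with the same target. Between them, multiply both idlers by $-e^{i\theta}$ and delay them so that $f(x)$ becomes $f(x-L/3)$. On signal inputs, the pair implements

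$$
1+(e^{i\theta}-1)|\phi\rangle\langle\phi| \tag{18}
$$

with operator-norm error at most $2(\Delta_0+\Delta_1+\nu)+M$. Here $M=\|f(x-L/3)-f(L-x)\|$ is the mismatch between the emitted and the absorbed profile.

To make $M$ small, we borrow the time-symmetric emission used in cavity state transfer [18]. For $\Lambda>0$ and $\kappa=3\Lambda/L$, define on the whole line

$$
h_*^2(z)=\frac{\kappa}{1+e^{-\kappa(z-L/3)}}-\frac{\kappa}{1+e^{-\kappa(z-2L/3)}} .
$$

This profile is symmetric about its single maximum at $L/2$, and $\|h_*\|^2=\Lambda$. Define $A_*$ and $f_*$ as before, integrating from $-\infty$. One finds

$$
f_*(x)=\tfrac12\sqrt{\kappa(1-e^{-\Lambda})}\;\operatorname{sech}\frac{\kappa(x-L/3)}2 ,
$$

which has zero mismatch.

For the finite waveguide we use $h=\max\{h_*-h_*(0),0\}$, so that $\Gamma\le\Lambda$. Three estimates control the errors:

1. From $h_*^2\le\kappa e^{\kappa(z-L/3)}$ and symmetry, $\rho^2\equiv\|h-h_*\|^2\le(3\Lambda+2)e^{-\Lambda}$.
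2. We have $|A-A_*|\le\frac12\int|h^2-h_*^2|dz\le\rho\sqrt\Lambda$. Hence $e^{-\Gamma/2}\le e^{-\Lambda/2}+\rho\sqrt\Lambda$ and $M\le2\|f-f_*\|\le2(1+\Lambda)\rho$.
3. From $|h_*'/h_*|\le\kappa/2$ and $h_*^2\le\kappa$, we get $\|h'\|^2\le\frac\kappa4\int|(h_*^2)'|dz\le\kappa^2/2$. Hence $\nu\le3\Lambda/(\sqrt2\,\zeta)$.

With $\Lambda=2\ln\zeta$, each error term for Eq. (18) is $O(\zeta^{-1}\ln^{3/2}\zeta)$.

Any unitary on $d$ modes is a product of $d$ operators of the form (18), one for each eigenvector. Such generalized Householder factorizations are familiar from atomic qudits [19]. The errors add at most linearly. Thus $2d$ passes implement any qudit unitary with operator-norm error

$$
O\big(d\,\zeta^{-1}\ln^{3/2}\zeta\big),
$$

where $\zeta$ refers to the longest eigenmode. The construction of Ref. [1] uses $O(d^2)$ multistage QPGs, with an estimated fidelity of 95.4% per two-mode operation for two-stage gates. Here the error tends to zero at a fixed number of passes.

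## VI. Challenges

The soliton gate is the closer of the two to existing devices. The 90 mm waveguide discussed in Ref. [1] has a phase-matching bandwidth of 9.7 GHz, corresponding to $\beta L\approx91$ ps. A pump with $\tau=0.3$ ps then gives $Z\approx300$, and the signal must lag the pump by $\delta L\approx0.7$ ps over the whole length. This gate selects only the sech spectrum, although a spectral phase mask on the signal makes the phase of the selected mode programmable. It also reshapes the transmitted modes.

The balanced gate needs an idler that is faster than the pump, which the usual visible SFG output is not. One option is two polarizations or transverse modes of a converted band, with group indices on either side of the pump's. Another is simultaneous SFG and DFG with two poling periods. Suppose that the inverse group velocity is strictly convex in frequency and takes equal values at the pump frequency $\omega_p$ and the signal frequency $\omega_s>2\omega_p$. Then the idler at $\omega_s-\omega_p$ is faster and the idler at $\omega_s+\omega_p$ is slower, as required. We have not designed a specific waveguide for either option.

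In the SFG–DFG option, the two processes select complex-conjugate modes, so the pump envelope must be real. Complex qudits remain accessible if they are encoded in modes with even spectra, such as the even Hermite–Gaussian modes. A spectral phase mask maps any superposition $\tilde\phi(\omega)$ of these to $|\tilde\phi(\omega)|$, which has a real envelope and no larger rms duration. Placing the gate between this mask and its inverse preserves all bounds.

The balance need not be exact. If $g_\pm^2=(1\pm\chi)b_\pm h^2/2$, we rescale $c_\pm$ by $\sqrt{1\pm\chi}$, and the residual gains the term $\frac12\chi h\phi(u_+-u_-)$. Bessel's inequality bounds $\sum_n\int\mathbb E_t|u_+-u_-|^2dz$ by $\Gamma$ for the orthogonal modes. For the target, the corresponding integral is at most $\|f\|^2\le1$. Thus $\Delta_0$ grows by at most $|\chi|\Gamma/2$ and $\Delta_1$ by at most $|\chi|\sqrt\Gamma/2$.

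Both gates need a somewhat stronger interaction than usual. The perturbative law $\eta=\sin^2\sqrt\Gamma$ predicts full conversion at $\Gamma\approx2.5$. Our balanced example uses $\Gamma=7$, and the soliton gate at $Z=300$ has the equivalent strength $2\mu Z\approx4.8$.

Finally, our bounds concern Eq. (1), the same idealized model in which the earlier limits were obtained. Loss, group-velocity dispersion, fabrication errors and competing nonlinear processes will limit the useful length. They must be assessed for each platform.

## VII. Conclusion

The time-ordering ceiling of the QPG belongs to one operating point and does not constrain single-pass conversion in general. In the long-waveguide limit there are exactly two ways for a uniform converter to be single-mode: a sech pump with a matched drift, or balanced coupling to slower and faster idlers. For both we have proved finite-length bounds that tend to unit selectivity.

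The balanced gate approaches the ideal operation assumed in the TM framework. It converts any chosen mode into a fixed output mode, leaves the others intact, and can be reversed. It thereby provides mode sorting and arbitrary qudit gates with controlled errors, using a number of waveguide passes that is linear in the dimension.

## References

[1] B. Brecht, D. V. Reddy, C. Silberhorn, and M. G. Raymer, Phys. Rev. X **5**, 041017 (2015); arXiv:1504.06251.

[2] A. Eckstein, B. Brecht, and C. Silberhorn, Opt. Express **19**, 13770 (2011).

[3] A. Christ, B. Brecht, W. Mauerer, and C. Silberhorn, New J. Phys. **15**, 053038 (2013).

[4] D. V. Reddy, M. G. Raymer, C. J. McKinstrie, L. Mejling, and K. Rottwitt, Opt. Express **21**, 13840 (2013).

[5] V. Ansari, J. M. Donohue, B. Brecht, and C. Silberhorn, Optica **5**, 534 (2018).

[6] M. Malik *et al.*, "High-dimensional quantum photonics: Roadmap," arXiv:2604.06528, Sec. 2.5.3.

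[7] S. Babel *et al.*, "A high-performance quantum pulse gate in thin-film lithium niobate," arXiv:2608.09346.

[8] D. V. Reddy, M. G. Raymer, and C. J. McKinstrie, Opt. Lett. **39**, 2924 (2014); Phys. Rev. A **91**, 012323 (2015).

[9] D. V. Reddy and M. G. Raymer, Optica **5**, 423 (2018).

[10] N. Quesada and J. E. Sipe, Opt. Lett. **41**, 364 (2016).

[11] D. V. Reddy and M. G. Raymer, "Photonic temporal-mode multiplexing by quantum frequency conversion in a dichroic-finesse cavity," arXiv:1708.01705.

[12] X. Chen, arXiv:2509.23892; arXiv:2512.06191.

[13] L. Serino *et al.*, PRX Quantum **4**, 020306 (2023).

[14] H. Pichler, T. Ramos, A. J. Daley, and P. Zoller, Phys. Rev. A **91**, 042116 (2015).

[15] N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932); S. L. McCall and E. L. Hahn, Phys. Rev. Lett. **18**, 908 (1967).

[16] D. J. Kaup, A. Reiman, and A. Bers, Rev. Mod. Phys. **51**, 275 (1979).

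[17] A. M. Brańczyk, A. Fedrizzi, T. M. Stace, T. C. Ralph, and A. G. White, Opt. Express **19**, 55 (2011).

[18] J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. **78**, 3221 (1997).

[19] P. A. Ivanov, E. S. Kyoseva, and N. V. Vitanov, Phys. Rev. A **74**, 022323 (2006).
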